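# The groupoid Mackey machine beyond abelian kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renault showed that a closed normal subgroupoid on which a twist is abelian can be removed from the isotropy of a twisted groupoid without changing the C\*-algebra. We extend this, for full and reduced norms, to a class of normal subgroupoids that need not be abelian or closed and on which the twist need not be abelian. The new groupoid may be non-Hausdorff, and this cannot be avoided. For countable nilpotent groups, and more generally hypercyclic groups, we also construct Hausdorff models: all their twisted group C\*-algebras have Cartan subalgebras. In contrast, we exhibit a connected nilpotent Lie group whose C\*-algebra has no topologically principal Hausdorff groupoid model, étale or not.

## 1. Introduction

Groupoids are second countable and locally compact. They are Hausdorff unless stated otherwise. A *normal subgroupoid* is a conjugation-invariant subgroup bundle containing all units.

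### Previous results

Let $(G,\Sigma)$ be a twisted groupoid. Call a closed normal subgroupoid $A$ an *abelian kernel* if $\Sigma|_A$ is abelian and both $A$ and $G/A$ have Haar systems. These induce a Haar system on $G$. Let $\widehat A^\Sigma$ be the spectrum of $C^*(A,\Sigma|_A)$.

**Theorem R** (Renault [R, Theorem 3.4]; reduced version in [IKRSW2, §3]). *If $A$ is an abelian kernel, there is a twist $\Sigma_0$ over $G_0=(G/A)\ltimes\widehat A^\Sigma$ such that $C^*(G,\Sigma)\cong C^*(G_0,\Sigma_0)$ and $C_r^*(G,\Sigma)\cong C_r^*(G_0,\Sigma_0)$.*

The untwisted case is due to Ionescu, Kumjian, Renault, Sims and Williams [IKRSW1]. The purpose of the theorem is to reduce isotropy. Renault's stated motivation was to iterate it in order to analyse nilpotent groups. The strongest related results known to me are the following.

- Buss and Meyer [BM] treat non-abelian kernels. They obtain a Fell bundle over the quotient with noncommutative unit fibres, rather than a groupoid with less isotropy.
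- For étale $G$, the papers [DGNRW, DWZ, Du] study Cartan subalgebras arising from subgroupoids. The subgroupoid is closed and normal, and the twist on it is abelian.
- Twisted group C\*-algebras have Cartan subalgebras for discrete abelian groups (Kumjian [Ku]) and for torsion-free nilpotent groups (Eckhardt [Ec, Proposition 2.15]). Eckhardt also treats primitive quotients of C\*-algebras of finitely generated nilpotent groups.
- Li and Renault [LiR] construct Cartan subalgebras for many connected Lie groups. Their groups without Cartan subalgebras, such as free groups, are discrete and non-amenable.

### New results

A normal subgroupoid $J$ of a groupoid $H$ is *étale* if $J\to H^{(0)}$ is a local homeomorphism for the relative topology. It need not be closed.

**Definition.** An étale normal subgroupoid $J$ is *triangular in $H$* if there is an increasing ordinal-indexed chain $(J_\alpha)_{\alpha\le\kappa}$ of normal subgroupoids of $H$, each open in $J$, such that:

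- $J_0=H^{(0)}$, $J_\kappa=J$, and unions are taken at limit ordinals;
- every fibre of $J_{\alpha+1}/J_\alpha$ is locally cyclic, meaning that its finitely generated subgroups are cyclic.

**Theorem A.** *Let $A$ be an abelian kernel for $(G,\Sigma)$. Let $S\supset A$ be a normal subgroupoid with $S/A$ triangular in $G/A$. Then there is a locally compact Hausdorff $G$-space $Y$, with a proper open equivariant surjection $Y\to\widehat A^\Sigma$, for which the following holds.*

*Let $P$ be the interior of the isotropy of $S\ltimes Y$, and put $\mathcal G=(G\ltimes Y)/P$. Then $\mathcal G$ is a locally Hausdorff groupoid with a Haar system, and it carries a twist $\mathcal E$ such that*
$$C^*(G,\Sigma)\cong C^*(\mathcal G,\mathcal E),\qquad C_r^*(G,\Sigma)\cong C_r^*(\mathcal G,\mathcal E).$$
*The kernel $(S\ltimes Y)/P$ of $\mathcal G\to G/S$ is étale and effective.*

Here *effective* means that the interior of the isotropy is the unit space. For $S=A$ the construction gives $Y=\widehat A^\Sigma$ and $(\mathcal G,\mathcal E)=(G_0,\Sigma_0)$. This is Theorem R, which we use as the first step of the proof. In general $S$ may be non-abelian and non-closed, and nothing is assumed about the twist outside $A$.

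A group is *hypercyclic* if it has an ascending, possibly transfinite, series of normal subgroups with cyclic factors. Nilpotent, hypercentral and supersolvable groups are hypercyclic.

**Corollary.** *Let $G$ be étale. Suppose that some continuous homomorphism from $G$ to a discrete hypercyclic group is injective on each fibre of the interior of the isotropy. Then, for every twist $\Sigma$, the algebras $C^*(G,\Sigma)$ and $C^*_r(G,\Sigma)$ are the full and reduced algebras of a twisted effective étale groupoid, possibly non-Hausdorff.*

This covers all twists over transformation groupoids of countable nilpotent groups, and all twists over path groupoids of higher-rank graphs. Proposition 5.1 shows that non-Hausdorff groupoids are unavoidable here. In particular, Theorem A cannot be obtained by applying Theorem R repeatedly.

For groups we prove two results about Hausdorff models.

**Theorem B.** *Every twisted group C\*-algebra of a countable hypercyclic group has a Cartan subalgebra. In particular this holds for every countable nilpotent group, with no assumption on torsion or finite generation.*

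**Theorem C.** *Let $N$ be the simply connected free two-step nilpotent Lie group on three generators. Then $C^*(N)$ is not isomorphic to $C_r^*(\mathcal G,\mathcal E)$ for any twisted Hausdorff groupoid with Haar system in which the units with trivial isotropy are dense. In particular, $C^*(N)$ has no Cartan subalgebra.*

Thus no iteration of Theorem R starting from $N$ reaches a topologically principal groupoid. Theorem C makes no claim about non-Hausdorff models or Morita equivalence.

The proof of Theorem A adapts the classical argument that supersolvable groups are monomial, and Vergne's construction of polarizations from a flag of ideals. Twisted non-Hausdorff groupoids of germs were studied as models by Exel and Pitts [EP]. Theorem B uses an equivariant form of the Strătilă–Voiculescu diagonalization of AF algebras [SV]. The obstruction in Theorem C is a Bott index, as in the work of Voiculescu, Exel and Loring on almost commuting matrices.

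## 2. Conventions and two lemmas

We regard $\Sigma$ as the circle bundle of a Fell line bundle $L$, and work with the convolution algebra $C_c(G,L)$. For a locally Hausdorff groupoid, $C_c$ means the span of the compactly supported continuous sections on open Hausdorff subsets, extended by zero.

The full norm is the supremum over $I$-norm decreasing representations. The reduced norm is the supremum over the regular representations on $L^2(G_x,\lambda_x;L)$, where $G_x=s^{-1}(x)$. The fibre of a group bundle $J$ at $x$ is written $J(x)$.

We use Renault's disintegration theorem ([R87, Theorem 4.1], recalled in [R, §1]) only for Hausdorff groupoids. It says that every nondegenerate representation $\Lambda$ of $C_c(G,L)$ that is continuous for the inductive limit topology has the form
$$\langle\Lambda(f)\xi,\eta\rangle=\int_G\big\langle U(f(\gamma))\xi(s\gamma),\eta(r\gamma)\big\rangle\,\Delta(\gamma)^{-1/2}\,d\nu(\gamma).\tag{1}$$
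Here $\nu=\int\lambda^x\,d\mu(x)$ for a quasi-invariant measure $\mu$, and $\Delta=d\nu/d\nu^{-1}$. The map $U$ is a representation of $L$ on a measurable Hilbert bundle: it is multiplicative, fibrewise linear, and unitary on $\Sigma$. By Cauchy–Schwarz, the right side of (1) is bounded by $\|f\|_I\|\xi\|\|\eta\|$, even for Borel sections $f$.

**Lemma 2.1.** *Let $G$ have a Haar system, let $J$ be an étale normal subgroupoid, and let $Y$ be a $G$-space. The interior of the isotropy of $J\ltimes Y$ is an étale normal subgroupoid of $G\ltimes Y$.*

*Proof.* The groupoid $J\ltimes Y$ is étale, so the interior of its isotropy is an open subgroup bundle. The action $\gamma(t,y)=(\gamma t\gamma^{-1},\gamma y)$ of $G$ preserves the isotropy. The range and source maps of $G$ are open, so saturations of open sets are open. Hence the interior of an invariant set is invariant. ∎

**Lemma 2.2.** *Let $J$ be an étale normal subgroupoid of $G$. For $a\in C_c(J,L)$ and $f\in C_c(G,L)$ put*
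$$(a\cdot f)(\gamma)=\sum_{t\in J(r\gamma)}a(t)f(t^{-1}\gamma).$$
*In a representation (1), for almost every $\gamma$ we have $\Delta(t\gamma)=\Delta(\gamma)$ for all $t\in J(r\gamma)$. Moreover,*
$$\Lambda(a\cdot f)=\Big(\int^\oplus\sum_{t\in J(x)}U(a(t))\,d\mu(x)\Big)\Lambda(f).$$
*Consequently the action extends to a homomorphism $C^*(J,\Sigma|_J)\to M(C^*(G,\Sigma))$.*

*Proof.* Let $x\mapsto t_x$ be a Borel section of $J$. The bijection $\theta(\gamma)=t_{r\gamma}\gamma$ preserves each $\lambda^x$. By normality, its restriction to $G_x$ is piecewise a right translation by elements of the countable group $J(x)$. So it also preserves each $\lambda_x$. Thus $\theta$ preserves $\nu$ and $\nu^{-1}$, and $\Delta\circ\theta=\Delta$ almost everywhere.

Countably many sections cover $J$, which proves the first claim. For $a$ supported in a bisection, the second claim is the change of variables $\theta$ in (1), and such $a$ span $C_c(J,L)$. Taking $\Lambda$ faithful gives the last claim. ∎

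## 3. Construction of the model

In §§3–4 we prove Theorem A when $A=X:=G^{(0)}$. We write $I$ for the triangular subgroupoid and $(I_\alpha)_{\alpha\le\kappa}$ for its chain.

The groups $I(x)$ are countable and amenable. Hence $R=C^*(I,\Sigma|_I)$ is a continuous field over $X$ with fibres $R_x=C^*(I(x),\Sigma|_{I(x)})$. Indeed, the full fibre norms are upper semicontinuous, the reduced ones are lower semicontinuous, and the two agree.

Write $u_\ell\in R_x$ for the element defined by $\ell\in L|_{I(x)}$. The groupoid $G$ acts on the field by $\gamma\cdot u_\ell=u_{\sigma\ell\sigma^{-1}}$, where $\sigma\in\Sigma$ lifts $\gamma$. This action is continuous because conjugation in $L$ is continuous.

Call a commutative C\*-algebra $D$ with $C_0(X)\subset D\subset R$ *admissible* if its images $D_x\subset R_x$ satisfy $\gamma\cdot D_{s\gamma}=D_{r\gamma}$. Write $D=C_0(Y)$. The nondegenerate inclusion of $C_0(X)$ gives a proper surjection $p:Y\to X$. It is open because the field is continuous.

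We have $D_x=C(Y_x)$, and $Y$ is a $G$-space with $(\gamma\cdot h)(y)=h(\gamma^{-1}y)$, as in [R, §3.1]. In particular,
$$u_\ell h=(t\cdot h)u_\ell\qquad(t\in I(x),\ \ell\in L_t,\ h\in D_x).\tag{2}$$
Let $P$ be the interior of the isotropy of $I\ltimes Y$. For $t\in I(x)$ put
$$O_t=\{y\in Y_x:t\in P(y)\}.$$
This set is open in $Y_x$. By Lemma 2.1, $\gamma O_t=O_{\gamma t\gamma^{-1}}$.

An *$\alpha$-pair* for $D$ is a pair $(h,n)$ in which $h\in D$, $n\in C_c(I,L)$ is supported in an open bisection of $I_\alpha$, and $hn$ commutes with $D$. By (2), the last condition says that the open set
$$\{(t,y):n(t)\ne0,\ h(y)\ne0\}$$
consists of isotropy, or equivalently that it lies in $P$. It follows that $hn=nh$.

Let $T_\alpha(D)$ be the closed span of these products $hn$. They are closed under multiplication and adjoints, so $T_\alpha(D)$ is a C\*-algebra containing $D$ in its centre. Clearly $T_0(D)=D$. By compactness of supports, $T_\beta(D)=\overline{\bigcup_{\alpha<\beta}T_\alpha(D)}$ for limit ordinals $\beta$.

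**Lemma 3.1.** *Let $D$ be admissible.*

1. *The image $T_\alpha(D)_x$ is the closed span of the elements $hu_\ell$ with $t\in I_\alpha(x)$, $\ell\in L_t$ and $h\in C_0(O_t)$.*
2. *Let $\rho$ be an irreducible representation of $T_\alpha(D)_x$, and let $y\in Y_x$ be its character on $D_x$. There is a representation $v$ of $L$ over the group $P(y)\cap I_\alpha(x)$ such that $\rho(hu_\ell)=h(y)v_\ell$ for the elements in (1). The right side means zero when $h(y)=0$.*
3. *If $T_\alpha(D)=D$, then $T_{\alpha+1}(D)$ is admissible.*

*Proof.* (1) One inclusion is clear. For the other, choose an open bisection of $I_\alpha$ through $t$, written $x'\mapsto t_{x'}$. The set
$$V=\{y:t_{p(y)}\text{ is defined and lies in }P(y)\}$$
is open, and $V\cap Y_x=O_t$. Extend $h$ to an element of $C_0(V)$. Choose $n$ supported in the bisection with $n(t)=\ell$. This gives an $\alpha$-pair with value $hu_\ell$ at $x$.

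(2) Put $v_\ell=\rho(hu_\ell)$, where $h\in C_0(O_t)$ and $h(y)=1$. If $h'$ is another choice, then $\rho(hu_\ell)=\rho(h'hu_\ell)=\rho(h'u_\ell)$. The identities
$$(hu_\ell)(h'u_{\ell'})=hh'u_{\ell\ell'},\qquad (hu_\ell)(hu_\ell)^*=|\ell|^2|h|^2$$
give the remaining assertions.

(3) Invariance follows from (1), normality of $I_{\alpha+1}$, and $\gamma O_t=O_{\gamma t\gamma^{-1}}$.

For commutativity, apply (2) to an irreducible representation $\rho$ of $T_{\alpha+1}(D)_x$. Since $T_\alpha(D)=D$, the operator $v_\ell$ is scalar whenever $\ell$ lies over $P(y)\cap I_\alpha(x)$. The group
$$\big(P(y)\cap I_{\alpha+1}(x)\big)\big/\big(P(y)\cap I_\alpha(x)\big)$$
is locally cyclic. So any two of the $v_\ell$ are scalar multiples of powers of a single unitary, and they commute. Thus every such $\rho$ has commutative image. Hence all fibres are commutative, and so is $T_{\alpha+1}(D)$. ∎

Define admissible algebras $D^{(\xi)}$ by transfinite recursion, starting with $D^{(0)}=C_0(X)$. At limit ordinals take the closure of the union. If $T_\kappa(D^{(\xi)})\ne D^{(\xi)}$, the least $\beta$ with $T_\beta(D^{(\xi)})\neq D^{(\xi)}$ is a successor. Put $D^{(\xi+1)}=T_\beta(D^{(\xi)})$, which is admissible by Lemma 3.1.

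This strictly increasing chain of subsets of $R$ must stop. **From now on $D=C_0(Y)$ is its last term**, so $T_\kappa(D)=D$. A *pair* means a $\kappa$-pair for this $D$.

Apply Lemma 3.1(2) to evaluation at $y$. We obtain a one-dimensional representation $\chi_y$ of $L|_{P(y)}$ satisfying
$$(hu_\ell)(y)=h(y)\chi_y(\ell)\qquad(\ell\in L_t,\ h\in C_0(O_t)).\tag{3}$$
Applying $\gamma$ to (3) gives $\chi_{\gamma y}(\sigma\ell\sigma^{-1})=\chi_y(\ell)$ for any lift $\sigma$ of $\gamma$. Locally on $P$ we have $\chi_y(n(t))=(hn)(y)/h(y)$ for a suitable pair. So $\chi$ is jointly continuous.

Put $\widetilde G=G\ltimes Y$, and let $\widetilde L$ be the pullback of $L$. By the preceding paragraph,
$$\ker\chi=\{(\sigma,y):\sigma\in\Sigma|_{P(y)},\ \chi_y(\sigma)=1\}$$
is a normal subgroupoid of $\Sigma\ltimes Y$ that maps homeomorphically onto $P$. Define
$$\mathcal G=\widetilde G/P,\qquad \mathcal E=(\Sigma\ltimes Y)/\ker\chi.$$

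The quotient map $q:\widetilde G\to\mathcal G$ is open, because translations by local sections of $P$ are homeomorphisms between open sets. It is also locally injective. To see this, choose an open $W\subset\widetilde G$ with $W\cap P=Y$. Every arrow has a neighbourhood $V$ with $VV^{-1}\subset W$, and $q$ is injective on $V$.

Thus $q$ is a local homeomorphism. It follows that $\mathcal G$ is a locally compact, locally Hausdorff groupoid with unit space $Y$, and that $\mathcal E$ is a twist over it. Let $\mathcal L$ be its line bundle, and let $[\,\cdot\,]:\widetilde L\to\mathcal L$ be the quotient map.

The discrete group $P(y)$ acts freely and properly on $\widetilde G^y$ and preserves its measure. The quotient measures form a Haar system on $\mathcal G$. Define
$$q_*:C_c(\widetilde G,\widetilde L)\to C_c(\mathcal G,\mathcal L),\qquad (q_*F)(q(g))=\sum_{g'\in Pg}[F(g')].$$
This map is well defined and surjective because $q$ is a local homeomorphism. Unfolding integrals over cosets shows that it is an $I$-norm decreasing \*-homomorphism.

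Since $p$ is proper, the pullback $\tilde f$ of $f\in C_c(G,L)$ has compact support. We obtain an $I$-norm decreasing \*-homomorphism
$$\Phi(f)=q_*\tilde f,$$
which extends to the full C\*-algebras.

For $h\in C_0(Y)$ write $hF=(h\circ r)F$. By Stone–Weierstrass, the sections $h\tilde f$ span a dense subspace of $C_c(\widetilde G,\widetilde L)$ for the inductive limit topology.

## 4. The isomorphisms

### 4.1. Surjectivity

By Lemma 2.2, $D\subset R$ acts by multipliers on $C^*(G,\Sigma)$. We claim that
$$\Phi(d\cdot b)=d\,\Phi(b)\qquad(d\in D,\ b\in C^*(G,\Sigma)).\tag{4}$$
The elements $d$ satisfying (4) for all $b$ form a closed subspace containing $C_0(X)$.

Suppose this subspace contains $D^{(\xi)}$. Let $d=hn$ be one of the spanning elements of $D^{(\xi+1)}$, with $h\in D^{(\xi)}$. Since $d\in D$, the pair $(h,n)$ is also a pair for $D$. For $f\in C_c(G,L)$ we get
$$\Phi(d\cdot f)=h\,\Phi(n\cdot f)=q_*\big(h\,\widetilde{n\cdot f}\big)=d\,\Phi(f).$$
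To check the last equality, consider an arrow over $\gamma$ with range $y$. If $h(y)n(t)\neq0$, then $t\in P(y)$ and
$$[n(t)f(t^{-1}\gamma)]=\chi_y(n(t))\,[f(t^{-1}\gamma)].$$
Now sum over the coset and use (3).

Transfinite induction proves (4). The range of $\Phi$ therefore contains every $h\Phi(f)=q_*(h\tilde f)$. So $\Phi$ is surjective.

### 4.2. Injectivity for the full norm

Let $\Lambda$ be a faithful representation of $C^*(G,\Sigma)$ of the form (1). Restricting $U$ to $L|_{I(x)}$ gives representations of $R_x$, and hence of $D_x$. They are measurable in $x$ and covariant for $U$.

Integrate this covariant representation as in [R, §1]. This gives a nondegenerate representation $\widetilde\Lambda$ of $C_c(\widetilde G,\widetilde L)$ that is continuous for the inductive limit topology. By Lemma 2.2,
$$\widetilde\Lambda(k\tilde f)=\Lambda(k\cdot f)\qquad(k\in D).$$
In particular $\widetilde\Lambda(\tilde f)=\Lambda(f)$. Disintegrate $\widetilde\Lambda$ over the Hausdorff groupoid $\widetilde G$. We obtain a measure on $Y$ and a representation $V$ of $\widetilde L$.

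Take a pair $(h,n)$ for which $a(t,y)=h(y)n(t)$ has compact support in $P$, and put $d=hn\in D$. For $k\in D$ we have $a\cdot(k\tilde f)=kh\,\widetilde{n\cdot f}$. Therefore
$$\widetilde\Lambda\big(a\cdot(k\tilde f)\big)=\Lambda(khn\cdot f)=\widetilde\Lambda(dk\tilde f).$$
Apply Lemma 2.2 to $P\subset\widetilde G$. It shows that the decomposable operators defined by $a$ and $d$ coincide. The open supports of countably many such $a$ cover $P$. By (3), for almost every $y$,
$$V(\ell,y)=\chi_y(\ell)1\qquad\text{for all }\ell\in L|_{P(y)}.$$

Thus, on almost every range fibre, $V$ factors through $\mathcal L$. By Lemma 2.2, the modular function is constant on almost every $P$-coset.

Choose a Borel set $\Omega\subset\widetilde G$ meeting every coset exactly once. It exists because $q$ is a local homeomorphism and $\widetilde G$ is second countable. For $F\in C_c(\widetilde G,\widetilde L)$, let $F^\Omega$ be the Borel section that vanishes off $\Omega$ and satisfies $[F^\Omega(g)]=(q_*F)(q(g))$ on $\Omega$.

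Summing over cosets shows that the integral (1) for $\widetilde\Lambda(F)$ is unchanged when $F$ is replaced by $F^\Omega$. Hence
$$\|\widetilde\Lambda(F)\|\le\|F^\Omega\|_I=\|q_*F\|_I.$$
So $\widetilde\Lambda$ factors through an $I$-norm decreasing representation of $C_c(\mathcal G,\mathcal L)$. This gives $\|f\|=\|\widetilde\Lambda(\tilde f)\|\le\|\Phi(f)\|$. Thus $\Phi$ is an isomorphism of the full algebras.

### 4.3. The reduced norm

Fix $x\in X$. For $y\in Y_x$, let $\phi_y$ be the state of $R_x$ obtained by extending $\chi_y$ by zero. Thus $\phi_y(u_\ell)=\chi_y(\ell)$ over $P(y)$, and $\phi_y(u_\ell)=0$ elsewhere.

**Lemma 4.1.** *The direct sum of the GNS representations of the states $\phi_y$, $y\in Y_x$, is faithful.*

*Proof.* Represent $R_x$ faithfully, and extend the representation of $C(Y_x)$ to bounded Borel functions. For each $t\in I(x)$ choose a lift in $\Sigma$ and call the corresponding unitary $u_t$.

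Let $E(b)$ be the Borel function $y\mapsto\phi_y(b)$. The map $E$ is completely positive. By (3), $E(u_t)=u_t1_{O_t}$ as operators.

For a finite nonempty $F\subset I(x)$ and $t\in F$, put $c_t(y)=(|F|\,|F\cap tP(y)|)^{-1/2}$. Define a completely positive map by
$$\Psi_F(b)=\sum_{t,t'\in F}u_{t'}c_{t'}\,E(u_{t'}^*bu_t)\,c_tu_t^*.$$
It vanishes on the common kernel of the GNS representations. For $g\in I(x)$ we have $\Psi_F(u_g)=u_gw$, where
$$w=\sum_{t\in F}t\cdot\Big(c_t\sum_{t'\in F}c_{t'}1_{O_{t'^{-1}gt}}\Big).$$
At a point $z$, the inner sum runs over $t'\in F\cap gtP(z)$ and equals $|F|^{-1/2}|g^{-1}F\cap tP(z)|^{1/2}$. Since $tP(t^{-1}y)=P(y)t$, we obtain
$$w(y)=\frac1{|F|}\sum_{C\in P(y)\backslash I(x)}|F\cap C|^{1/2}\,|g^{-1}F\cap C|^{1/2}.$$
Hence $|F\cap g^{-1}F|/|F|\le w\le1$. So $\Psi_F$ is unital, and along a Følner sequence $\Psi_F(b)\to b$ in norm for every $b$. The common kernel is therefore zero. ∎

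The space $C_c(G_x,L)$ is a right module over the span of the $u_\ell$, by right translation. For $\xi$ in this space define
$$Q(\xi)=\sum_{t\in I(x)}u_{\ell_t},\qquad \ell_t=\int\xi(\gamma)^*\xi(\gamma t)\,d\lambda_x(\gamma)\in L_t.$$
The sum is finite, since $I(x)$ is a discrete, hence closed, subgroup of the isotropy group. Right invariance of $\lambda_x$ shows that $Q(\xi)$ is self-adjoint and that $Q(\xi b)=b^*Q(\xi)b$. If $\tau$ is the canonical trace of $R_x$, then $\tau(Q(\xi))=\|\xi\|_2^2$.

For $y\in Y_x$ we have $\mathcal G_y=G_x/P(y)$. Summation over cosets gives a surjection $q_y:C_c(G_x,L)\to C_c(\mathcal G_y,\mathcal L)$. Unfolding integrals gives
$$q_y(f*\xi)=\Phi(f)*q_y\xi,\qquad \|q_y\xi\|_2^2=\phi_y(Q(\xi)).$$

Fix $f\in C_c(G,L)$ and $c\ge0$. Put $z_\xi=c^2Q(\xi)-Q(f*\xi)$, so that $z_{\xi b}=b^*z_\xi b$. Then:

- $f$ has norm at most $c$ in the regular representation at $x$ if and only if every $z_\xi$ is positive in the GNS representation of $\tau$;
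- $\Phi(f)$ has norm at most $c$ in the regular representations at all $y\in Y_x$ if and only if every $z_\xi$ is positive in the GNS representations of all the $\phi_y$.

By amenability and Lemma 4.1, both conditions say that $z_\xi\ge0$ in $R_x$ for all $\xi$. Hence $\|\Phi(f)\|_r=\|f\|_r$. The range is dense by §4.1, so the reduced algebras are isomorphic.

## 5. Completion of the proof of Theorem A

Let $A\subset S$ be as in Theorem A, and put $X_0=\widehat A^\Sigma$. Theorem R replaces $(G,\Sigma)$ by $(G_0,\Sigma_0)$, where $G_0=(G/A)\ltimes X_0$.

Let $I$ be the interior of the isotropy of the étale groupoid $K=(S/A)\ltimes X_0$. By Lemma 2.1, $I$ is an étale normal subgroupoid of $G_0$. If $(J_\alpha)$ is the chain for $S/A$, then the chain $I\cap(J_\alpha\ltimes X_0)$ shows that $I$ is triangular, because subgroups of locally cyclic groups are locally cyclic.

Apply §§3–4 to $(G_0,\Sigma_0,I)$. We obtain a proper open equivariant surjection $Y\to X_0$. We also obtain a twist, with the required C\*-algebras, over the quotient of $G_0\ltimes Y=(G/A)\ltimes Y$ by the interior of the isotropy of $I\ltimes Y$.

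The projection $K\ltimes Y\to K$ is open. Hence the interior of the isotropy of $K\ltimes Y=(S/A)\ltimes Y$ lies in the open subgroupoid $I\ltimes Y$, and the two interiors agree. Their preimage under the continuous open map $S\ltimes Y\to(S/A)\ltimes Y$ is the subgroupoid $P$ in Theorem A. So the quotient is $(G\ltimes Y)/P$.

Finally, $(S\ltimes Y)/P$ is the quotient of the étale groupoid $K\ltimes Y$ by the interior of its isotropy. It is therefore étale and effective. ∎

*Proof of the Corollary.* Take $A=G^{(0)}$, and let $S$ be the interior of the isotropy. Pulling back a cyclic series of the group shows that $S$ is triangular. Since $Y\to G^{(0)}$ is open, the interior of the isotropy of $G\ltimes Y$ lies in $S\ltimes Y$, and so equals $P$. Thus $\mathcal G$ is étale and effective. ∎

**Proposition 5.1.** *Let $G=S=[-1,1]\times\mathbb Z^2$, twisted so that the fibre at $x$ is generated by unitaries with $uv=e^{2\pi i\max(x,0)}vu$. Then $S$ is triangular, but $C^*(G,\Sigma)$ has no Cartan subalgebra. Hence $\mathcal G$ in Theorem A cannot always be Hausdorff.*

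*Proof.* Triangularity is clear. Suppose $D$ is maximal abelian and $E$ is a conditional expectation onto it. The ideal supported on $[-1,0)$ is central, so it lies in $D$. For $j\in C_0([-1,0))$ and any $a$ we get $jE(a)=E(ja)=ja$. Thus $E(a)-a$ vanishes on $[-1,0)$. By continuity of the field, its norm at $1/n$ tends to zero.

Represent the fibre at $1/n$ by the $n\times n$ clock and shift matrices. The polar parts of the images of $E(u)$ and $E(v)$ are, for large $n$, commuting unitaries whose distances to these matrices tend to zero. Voiculescu [V] proved that no such commuting approximants exist.

For the last assertion, the unit space of a twisted Hausdorff effective étale groupoid gives a Cartan subalgebra of its reduced algebra [R08]. ∎

## 6. Proof of Theorem B

A unital subalgebra $D$ is *Cartan* if it is maximal abelian (a *masa*), is the range of a faithful conditional expectation, and its normalizers generate the algebra. A normalizer is an element $w$ with $wDw^*\cup w^*Dw\subset D$.

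We use the following standard facts (see [Ba]). Hypercyclic groups are closed under subgroups, quotients and central extensions. Every nontrivial normal subgroup of a hypercyclic group contains a nontrivial cyclic subgroup that is normal in the whole group. Finitely generated hypercyclic groups are supersolvable, and so polycyclic. In particular, hypercyclic groups are amenable.

**Lemma 6.1.** *A supersolvable group acting on a finite-dimensional C\*-algebra $M$ preserves a masa.*

*Proof.* Let $C$ be maximal among invariant commutative \*-subalgebras. It contains the centre. If it is not a masa, some minimal projection $e$ of $C$ has $eMe\cong M_k$ with $k>1$.

Consider the image in $PU(k)$ of the stabilizer of $e$. If it is nontrivial, choose a unitary $v\in eMe$ whose class generates a nontrivial cyclic normal subgroup. Otherwise choose any nonscalar unitary $v\in eMe$. In both cases the stabilizer preserves $C^*(v)$. The translates of $C^*(v)$, together with $C$, generate a larger invariant commutative algebra. This is a contradiction. ∎

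Let $\mathbb T\to\Sigma\to\Gamma$ be a twist over a countable hypercyclic group. Regard $\Sigma$ as an abstract hypercyclic group. The algebra $\mathcal A=C^*_r(\Gamma,\Sigma)$ is generated by unitaries $u_g$, $g\in\Sigma$, with $u_z=z1$ for $z\in\mathbb T$.

**Step 1: a normal subgroup.** Let $T$ be the largest normal torsion subgroup of $\Sigma$. Let $F/T$ be a maximal abelian normal subgroup of $\Sigma/T$. It is torsion-free, since its torsion subgroup is normal in $\Sigma/T$.

It is also its own centralizer. Otherwise the centralizer modulo $F/T$ would contain a nontrivial cyclic subgroup normal in $\Sigma/F$, whose preimage would be a larger abelian normal subgroup. In particular, $\mathbb T\subset F$.

Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_n$, with $\Gamma_0$ trivial. Let $\Sigma_n$ be the preimage of $\Gamma_n$, let $F_n=F\cap\Sigma_n$, and let $Z_n$ be the centre of $F_n$.

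We can write $F_n=\mathbb TF'$ with $F'$ finitely generated. Then $[F_n,F_n]=[F',F']\subset T$ is polycyclic and torsion, hence finite. Each generator of $F'$ therefore has a centralizer of finite index. So $[F_n:Z_n]<\infty$.

Put $B_n=C^*(u_g:g\in F_n)$. Its central subalgebra generated by $Z_n$ is $C(\Omega_n)$, where $\Omega_n$ is the space of characters of $Z_n$ that are the identity on $\mathbb T$. Coset representatives for $F_n/Z_n$ form a basis of $B_n$ over $C(\Omega_n)$. Thus $B_n$ is the section algebra of a trivial vector bundle whose fibres $B_n(\omega)$ are finite-dimensional C\*-algebras with continuously varying operations.

**Step 2: invariant masas in relative commutants.** Fix $n$. The compact group $\Theta=\operatorname{Hom}(F_{n+1}/\mathbb T,\mathbb T)$ acts on $B_{n+1}$ by $\theta\cdot u_g=\theta(g)u_g$. It acts on $\Omega_{n+1}$ by translations, through restriction to $Z_{n+1}/\mathbb T$.

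This restriction map has finite kernel $\Theta_0=\operatorname{Hom}(F_{n+1}/Z_{n+1},\mathbb T)$. Its image has finite index because $[F_{n+1},F_{n+1}]$ is finite. Hence the orbit maps $\Theta\to\Omega_{n+1}$ are local homeomorphisms.

Adding conjugation gives an action of $W=\Theta\rtimes\Gamma_n$ on $B_{n+1}$. It preserves $B_n$ and $C(\Omega_{n+1})$.

Each stabilizer $W_\omega$ is supersolvable. Indeed, $W_\omega/\Theta_0$ embeds in $\Gamma_n$. Also, $F_{n+1}/Z_{n+1}$ has a $\Gamma_{n+1}$-invariant series with cyclic factors, and its annihilators form a $W$-invariant series of $\Theta_0$ with cyclic factors.

Let $M(\omega)$ be the relative commutant in $B_{n+1}(\omega)$ of the image of $B_n$. Apply Lemma 6.1 at one point of each $W$-orbit and translate. This gives a $W$-equivariant family of masas $\mathcal C(\omega)\subset M(\omega)$. Put
$$C_n=\{b\in B_{n+1}:b(\omega)\in \mathcal C(\omega)\text{ for all }\omega\}.$$
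This algebra is commutative and $\Gamma_n$-invariant. It commutes with $B_n$ and contains $C(\Omega_{n+1})$.

Its image at $\omega$ is all of $\mathcal C(\omega)$. Indeed, for $c\in \mathcal C(\omega)$, the formula $\theta\omega\mapsto\theta\cdot c$, with $\theta$ near $1$, defines a continuous local section of the family. Multiplying it by a cutoff function gives an element of $C_n$.

**Step 3: the subalgebra.** Put
$$D_0=\mathbb C,\qquad D_{n+1}=C^*(D_n,C_n),\qquad D=\overline{\textstyle\bigcup_n D_n}.$$
These algebras are commutative, and $C(\Omega_n)\subset D_n\subset B_n$.

We show by induction that $D_n(\omega)$ is a masa of $B_n(\omega)$ for all $\omega$. The image of $B_n$ in a fibre of $B_{n+1}$ is a quotient of a finite direct sum of fibres of $B_n$. Since $C(\Omega_n)\subset D_n$, the inductive hypothesis shows that the image of $D_n$ is a masa in it. For a unital inclusion of finite-dimensional C\*-algebras, a masa of the subalgebra and a masa of its relative commutant generate a masa of the larger algebra. This completes the induction.

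For each $n$ there are finitely many positive elements $d_i\in D_n$ such that
$$\sum_i d_i^2=1,\qquad d_iB_nd_i\subset D_n.\tag{5}$$
To construct them, lift the minimal projections of $D_n(\omega)$ to elements $e_j\in D_n$ that are projections with sum $1$ near $\omega$. This is possible by functional calculus. The fibrewise idempotent $b\mapsto e_jbe_j$ has rank one at $\omega$, and hence nearby.

For $\varphi\in C(\Omega_n)$ supported sufficiently near $\omega$, every element of $(\varphi e_j)B_n(\varphi e_j)$ therefore belongs to $D_n$ fibrewise. It then belongs to $D_n$, which is a closed $C(\Omega_n)$-submodule. A finite partition of unity $\sum\varphi^2=1$ gives (5).

**Step 4: normalizers.** Let $g\in\Sigma_n$. By (5), $u_g$ is the sum of the elements $w=d_i^2u_gd_j^2$.

The algebra $D$ is the closed span of the products $dc$ with $d\in D_n$ and $c\in C^*(C_m:m\ge n)$. The latter algebra commutes with $B_n$ and is invariant under $\operatorname{Ad}u_g$. Moreover $wdw^*\in d_iB_nd_i\subset D_n$. Therefore
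$$w(dc)w^*=(wdw^*)(u_gcu_g^*)\in D.$$
The same argument applies to $w^*$. So normalizers of $D$ generate $\mathcal A$.

**Step 5: expectation and maximality.** Let $\mathcal M$ be the twisted group von Neumann algebra. Let $\mathbb E$ be its trace-preserving conditional expectation onto $D'\cap\mathcal M$. It is faithful, and $D$ is central in its range. For $b\in B_n$, (5) gives
$$\mathbb E(b)=\sum_i d_i\mathbb E(b)d_i=\mathbb E\Big(\sum_i d_ibd_i\Big)=\sum_i d_ibd_i\in D.$$

Now let $g\notin F$. By Step 1 there is $a\in F$ with $aga^{-1}g^{-1}\notin T$. Choose $n$ with $a,g\in\Sigma_n$, and $k\geq1$ with $z=a^k\in Z_n$. Since $Z_n$ is normal in $\Sigma_n$, the element $c=zgz^{-1}g^{-1}$ lies in $Z_n$. Modulo $T$ it equals $(aga^{-1}g^{-1})^k$, so it has infinite order. As $u_z,u_c\in D$, we have
$$\mathbb E(u_g)=\mathbb E(u_zu_gu_z^*)=u_c\,\mathbb E(u_g).$$

The unitary $u_c$ has no nonzero fixed vector in $L^2(\mathcal M)$. Either some power of it is a scalar different from $1$, or all its nonzero powers have trace zero, in which case its spectral measure is Haar measure. Hence $\mathbb E(u_g)=0$.

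Thus $\mathbb E$ restricts to a faithful conditional expectation $\mathcal A\to D$. It fixes $D'\cap\mathcal A$ pointwise, so $D'\cap\mathcal A=D$. This proves Theorem B. ∎

## 7. Proof of Theorem C

Write $N=\mathbb R^3\times\mathbb R^3$, with
$$(v,z)(w,z')=(v+w,\ z+z'+\tfrac12v\times w).$$
Fourier transformation in $z$ makes $\mathcal A=C^*(N)$ a continuous field over $\zeta\in\mathbb R^3$. The fibre $\mathcal A_\zeta$ is the twisted group algebra of $\mathbb R^3$ with relations
$$U_vU_w=e^{i\zeta\cdot(v\times w)/2}U_{v+w}.$$
In particular $\mathcal A_0=C_0(\mathbb R^3)$. Since $\zeta\cdot(\zeta\times w)=0$, the field $Z_c=(U_{c\zeta})_\zeta$ is a *central* unitary multiplier of $\mathcal A$ for every $c\in\mathbb R$.

We need the following result of Elliott, Natsume and Nest [ENN].

> The C\*-algebra of the three-dimensional Heisenberg group gives a continuous field over $t\ge0$, with fibre $C_0(\mathbb R^2)$ at $0$ and the compact operators $\mathcal K$ at each $t>0$. The induced map $K_0(C_0(\mathbb R^2))\to K_0(\mathcal K)$ is an isomorphism.

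This map is computed by lifting a projection to a self-adjoint element and taking its spectral projection at small $t$.

Suppose that $\mathcal A=C^*_r(\mathcal G,\mathcal E)$, where $\mathcal G$ is Hausdorff and the units with trivial isotropy are dense in $Y=\mathcal G^{(0)}$. Let $\mathcal L$ be the line bundle. Let $\rho_y$ be the regular representation at $y$, extended to multipliers. For $f\in C_c(\mathcal G,\mathcal L)$, the operator $\rho_y(f)$ has the continuous kernel $f(gg'^{-1})$ on $\mathcal G_y\times \mathcal G_y$.

Because $\mathcal G$ is Hausdorff, these representations are the fibres of a representation on a Hilbert $C_0(Y)$-module. Continuity of matrix coefficients gives:

$(*)$ For $T\in M(\mathcal A)$, the set of $y$ for which $\rho_y(T)$ is scalar is closed, and the scalar is continuous on that set.

**Step 1: an open map $Y\to\mathbb R^3$.** If $y$ has trivial isotropy, then $\rho_y$ is irreducible. Indeed, $r$ is injective on $\mathcal G_y$, so $C_0(Y)$ generates the masa $L^\infty(\mathcal G_y)$, and only constant functions commute with all the kernels above.

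By $(*)$ and density, every central multiplier is scalar in every $\rho_y$. It is therefore given by an invariant continuous function on $Y$. Applied to the central copy of $C_0(\mathbb R^3)$, this gives a continuous invariant map $\psi:Y\to\mathbb R^3$ such that $\rho_y$ factors through $\mathcal A_{\psi(y)}$.

The map $\psi$ is open. Given an open $V\ni y$, choose $f\in C_c(\mathcal G,\mathcal L)$ with $f(y)\ne0$ and $s(\operatorname{supp}f)\subset V$. Then $\rho_y(f)\neq0$. By continuity of the field, $f_\zeta\ne0$ for all $\zeta$ near $\psi(y)$. But $f_\zeta=0$ outside the compact set $\psi(s(\operatorname{supp}f))\subset\psi(V)$. So $\psi(V)$ is a neighbourhood of $\psi(y)$.

**Step 2: the fibre over zero.** Put $Y_0=\psi^{-1}(0)$. Let $y\in Y_0$ and $0\ne v\in\mathbb R^3$. By openness, there are $y_k\to y$ with $\psi(y_k)=t_kv$ and $t_k\downarrow0$. Then
$$\rho_{y_k}(U_v)=\rho_{y_k}(Z_{1/t_k})$$
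is scalar. By $(*)$, so is $\rho_y(U_v)$.

Hence $\rho_y(\mathcal A)=\mathbb C1$. This forces $\mathcal G_y=\{y\}$, since otherwise some kernel would be nonzero off the diagonal. Thus $\mathcal G|_{Y_0}=Y_0$.

It follows that $f\mapsto(\rho_y(f))_{y\in Y_0}$ is a surjective \*-homomorphism $C_c(\mathcal G,\mathcal L)\to C_c(Y_0)$. An element of its kernel vanishes on $\mathcal G|_{Y_0}$. It is then a limit, in the inductive limit topology, of sections supported off $\mathcal G|_{Y_0}$, so it vanishes in $\mathcal A_0$.

We obtain a \*-homomorphism $C_c(Y_0)\to\mathcal A_0$ with dense range. It is automatically contractive for the supremum norm. It is isometric because each $\rho_y$, $y\in Y_0$, factors through $\mathcal A_0$. So we may identify $Y_0$ with $\mathbb R^3$ in such a way that $\rho_y(U_v)=e^{iy\cdot v}$.

**Step 3: a nonzero index.** Choose $y_k\to0\in Y_0$ with $\psi(y_k)=t_ke_3$ and $t_k\downarrow0$. Put $\rho_k=\rho_{y_k}$. As above, $\rho_k(U_{ce_3})$ is scalar, say $e^{ic\,c_k}$. By $(*)$ these scalars tend to $1$ for every $c$. Integrating over $c\in[0,1]$ shows that $c_k\to0$. By the Stone–von Neumann theorem, $\rho_k$ is a multiple of an irreducible representation, and $\mathcal K_k:=\rho_k(\mathcal A)\cong\mathcal K$.

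Let $e=\operatorname{diag}(1,0)$. Let $b$ be a rank-one Bott projection on $\mathbb R^2$ with $b-e$ compactly supported. Choose a self-adjoint, pointwise traceless $h\in C_c(Y,M_2)$ that equals $b-e$ on the closed set $\mathbb R^2\times\{0\}\subset Y_0$. Choose a self-adjoint $f\in C_c(\mathcal G,\mathcal L)$ with $\rho_y(f)=1$ for all $y\in Y_0\cap\operatorname{supp}h$. Put
$$a=\tfrac12(hf+fh)\in M_2(\mathcal A).$$

Restricting to the ray $\zeta=te_3$, $t\ge 0$, and setting $U_{ce_3}=1$ maps $\mathcal A$ onto the Heisenberg field. There $e+a$ lifts $b$. Up to multiplicity, $\rho_k$ is evaluation of this field at $t_k$, preceded by the automorphism $U_v\mapsto e^{ic_kv_3}U_v$. These automorphisms tend pointwise in norm to the identity.

So $e+\rho_k(a)$ is asymptotically a projection. By [ENN], its spectral projection $p_k$ for $(\frac12,\infty)$ satisfies
$$[p_k]-[e]\ne0\quad\text{in }K_0(\mathcal K_k)\text{ for large }k.\tag{6}$$

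**Step 4: the index is zero.** Let $K=s(\operatorname{supp}f)=r(\operatorname{supp}f)$ and $K_k=K\cap\psi^{-1}(t_ke_3)$. Choose a symmetric, relatively compact open set $W\subset\mathcal G$ containing $K\cup\operatorname{supp}f$.

Any sequence $g_k\in W^2K_k$ lies in a compact set. By Step 2, all its cluster points are units in $K\subset W$. Consequently $W^2K_k\subset W$ for large $k$, and
$$\varepsilon_k:=\sup_{w\in WK_k}\|h(rw)-h(sw)\|\longrightarrow0.$$
For such $k$, being joined by an arrow of $W$ is an equivalence relation on $K_k$. Its classes are $\sigma$-compact. Their preimages under $r$ are relatively open in $\mathcal G_{y_k}\cap r^{-1}(K)$. So only countably many classes $B_j$ meet the orbit of $y_k$.

Let $P_j$ be multiplication by $1_{B_j}\circ r$. Then
$$P_j\in\rho_k(C_0(Y))''\subset\rho_k(\mathcal A)''=M(\mathcal K_k).$$
The kernel of $T=\rho_k(f)$ vanishes unless its two arguments have equivalent ranges in $K_k$. Thus $T$ commutes with every $P_j$, and $T=\sum_jP_jT$. The sum converges in norm because $T\in\mathcal K_k$.

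Choose $z_j\in B_j$ and put
$$a_k=\sum_jh(z_j)\otimes P_jT.$$
Then $\|a_k-\rho_k(a)\|\le\varepsilon_k\|f\|$. The entries of $a_k$ lie in the commutative algebra $C_k=C^*(P_jT:j)\subset\mathcal K_k$, and its two diagonal entries sum to zero.

For large $k$, the element $e+a_k$ is therefore almost a projection, and it has trace $1$ at every character of the unitization of $C_k$. Its spectral projection $p_k'$ has rank one at every character. A commutative C\*-algebra of compact operators has discrete spectrum, so $[p_k']-[e]=0$ in $K_0(C_k)$, and hence in $K_0(\mathcal K_k)$.

But $\|p_k'-p_k\|\to0$, which contradicts (6). This proves the first assertion of Theorem C.

By [R08, Theorem 5.9], a separable C\*-algebra with a Cartan subalgebra is the reduced algebra of a twisted, second countable, topologically principal, Hausdorff étale groupoid. Hence $C^*(N)$ has no Cartan subalgebra. ∎
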